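\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\ZetaPol}{\mathcal{Z}}

\title[All Intervals and All Hurwitz Orbits]{The Alternating Group Generated by $3$-Cycles: All Intervals and All Hurwitz Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the zeta polynomial of every interval in the prefix order that the $3$-cycles define on the alternating group. We also classify all factorizations into $3$-cycles, reduced or not, up to the Hurwitz action. This removes the hypotheses from the two main theorems of M\"uhle and Nadeau. For generation by $(d+1)$-cycles we obtain the zeta polynomial, and the number of Hurwitz orbits of reduced factorizations, for every permutation whose cycle lengths are $0$ or $1$ modulo $d$, with an even number of the first kind.
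\end{abstract}

\maketitle

\section{Introduction}

Let a group be generated by a set that is closed under conjugation. The shortest factorizations of an element $x$ are the maximal chains of an interval $[e,x]$ in a graded poset, the \defn{prefix order}. The braid group permutes the factorizations of $x$ of any given length by the \defn{Hurwitz action}. Both structures are well understood for the transpositions in $\Sym_N$. The intervals are products of noncrossing partition lattices \cite{Bia,Kre}, and the transitive factorizations of given length and product form a single orbit \cite{Klu}.

M\"uhle and Nadeau \cite{MN} studied the $3$-cycles in the alternating group $\Alt_N$. They found the zeta polynomial of $[e,x]$ when $x$ is a cycle of odd length, and they counted the Hurwitz orbits of reduced factorizations. With Williams \cite{MNW} they extended the zeta polynomial to $(d+1)$-cycles, for cycles $x$ of length $1$ modulo $d$. Cycles of even length are not covered by these formulas. Already for two even cycles, the cardinality and the M\"obius number of $[e,x]$ are given in \cite[Section~5.4]{MN} only as a table of small values.

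\medskip

Fix $d\geq2$, and take the $(d+1)$-cycles as generators. A cycle of a permutation is \defn{regular} if its length is $1$ modulo $d$ (this includes fixed points), and \defn{divisible} if its length is $0$ modulo $d$. A permutation is \defn{admissible} if each of its cycles is regular or divisible, and the number of divisible cycles is even. For $d=2$ the admissible permutations are exactly the elements of $\Alt_N$.

Put $\kappa=d(q-1)$, and define the following polynomials in $q$:
\begin{gather*}
A(s)=\frac{q}{(\kappa+1)s+q}\binom{(\kappa+1)s+q}{s},\qquad
B(p)=\binom{(\kappa+1)p-1}{p-1},\\
E_j=j!\,[t^j](\cosh t)^q,
\end{gather*}
\begin{multline*}
C(p,p')=\frac{d\kappa(\kappa+1)pp'}{p+p'}B(p)B(p')\\
+(q-1)\sum_{i=1}^{p}\sum_{j=1}^{p'}\gamma_{ij}\binom{(\kappa+1)p-i-1}{p-i}\binom{(\kappa+1)p'-j-1}{p'-j}.
\end{multline*}
Here $\gamma_{ij}=(-1)^{i+j}\frac{d^2ij}{i+j}[u^{di}](u+u^2+\cdots+u^{d-1})^{i+j}$. For $d=2$ we simply have $\gamma_{ii}=2i$, and $\gamma_{ij}=0$ for $i\neq j$.

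\begin{theorem}\label{thm:zeta}
Let $x$ be admissible, with regular cycles of lengths $ds_1+1,\ldots,ds_h+1$ and divisible cycles of lengths $dp_1,\ldots,dp_{2k}$. The zeta polynomial of $[e,x]$ is
\[
\ZetaPol(q)=\prod_{i=1}^{h}A(s_i)\cdot\sum_{M}E_{2k-2|M|}\prod_{\{i,j\}\in M}C(p_i,p_j)\prod_{i\text{ unmatched}}B(p_i),
\]
where $M$ runs over all partial matchings of $\{1,\ldots,2k\}$.
\end{theorem}

The case $k=0$ amounts to the formulas of \cite{MN,MNW}. Since $[y,z]\cong[e,y^{-1}z]$, the case $d=2$ covers every interval of $\Alt_N$.

Our second result concerns words in $3$-cycles of arbitrary length. The \defn{components} of a word are the orbits of the group that its letters generate. Its \defn{lifted product} is the product of the order $3$ lifts of its letters to the spin double cover.

\begin{theorem}\label{thm:hurwitz}
Two words in $3$-cycles are Hurwitz equivalent if and only if they have the same components and, for each component $K$, their subwords supported in $K$ have the same lifted product and the same number of letters in each conjugacy class of $\Alt_K$.

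In particular, let $N\geq5$, let $x\in\Alt_N$ have $\cyc(x)$ cycles, and put $g=r-\frac12(N+\cyc(x)-2)$. The number of Hurwitz orbits of transitive factorizations of $x$ into $r$ $3$-cycles is $0$ if $g<0$, it is $1$ if $g=0$ and all cycles of $x$ have odd length, and it is $2$ otherwise.
\end{theorem}

For $|K|\geq5$ the $3$-cycles form one class, so the last invariant is just the length. The case of reduced words is \cite[Theorem~1.2]{MN}. The transitive case with $x=e$ is a theorem of Fried \cite{Fri}, who uses the same invariant, going back to Serre \cite{Ser}. For words that are sufficiently long compared with $N$, statements of this kind come from the Conway--Parker theorem \cite{FV}. The irreducibility theorems of Liu and Osserman \cite{LO} and of Mullane \cite{Mul} require, respectively, genus $0$ with only one nontrivial cycle in each permutation, and many transpositions. The instance with $r=6$ and $x$ of cycle type $(9,3)$ was recently checked by computer, up to conjugation \cite[Theorem~10.13]{KS}.

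Finally, we extend the orbit count of \cite{MN} to longer cycles.

\begin{theorem}\label{thm:longer}
Let $x$ be admissible with $2k$ divisible cycles. The number of Hurwitz orbits of reduced factorizations of $x$ into $(d+1)$-cycles is
\[
d^k\sum_M\lceil d/2\rceil^{\nu(M)},
\]
where $M$ runs over the perfect matchings of the divisible cycles, and $\nu(M)$ counts the pairs of $M$ in which both cycles have length $d$.
\end{theorem}

Section~\ref{sec:prelim} collects the tools that we need. In Section~\ref{sec:admissible} we describe the reduced factorizations of admissible permutations. Theorem~\ref{thm:zeta} is proved in Section~\ref{sec:enum} and Theorem~\ref{thm:hurwitz} in Section~\ref{sec:hurwitz}. Section~\ref{sec:ext} contains the proof of Theorem~\ref{thm:longer} and says what remains open for $d\geq3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multichains and Factorizations}
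Permutations are multiplied from right to left. Let $\ell(x)$ be the least number of $(d+1)$-cycles with product $x$. Factorizations of this length are \defn{reduced}, and $y\leq x$ means $\ell(y)+\ell(y^{-1}x)=\ell(x)$. The value $\ZetaPol(q)$ of the zeta polynomial of $[e,x]$ is the number of multichains with $q-1$ elements. Taking consecutive quotients, we see that it counts the factorizations $y_1\cdots y_q=x$ with $\sum_i\ell(y_i)=\ell(x)$. The cardinality of $[e,x]$ is $\ZetaPol(2)$, and its M\"obius number is $\ZetaPol(-1)$.

\subsection{Constellations}
We use the standard encoding of a factorization $y_1\cdots y_q=x$ in $\Sym_N$ by a bipartite map, its \defn{constellation}; see \cite{GJ92} and \cite[Chapter~1]{LZ}. There is a black vertex for each point $j\in\{1,\ldots,N\}$, and a white vertex of color $i$ for each cycle of $y_i$. An edge of color $i$ joins $j$ to the cycle of $y_i$ that contains it. The edges are ordered around a white vertex by the cycle, and around a black vertex by decreasing color. The corner between the colors $1$ and $q$ at a black vertex is \defn{special}.

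The faces correspond to the cycles of $x$: reading the special corners around a face gives the cycle. For fixed $x$, the labels of the black vertices can therefore be replaced by one marked special corner in each face. The components of the map are the orbits of $\langle y_1,\ldots,y_q\rangle$. If a component has genus $g$ and contains $n$ points, $f$ cycles of $x$ and $c_i$ cycles of $y_i$, then Euler's formula reads
\begin{equation}\label{eq:euler}
\sum_{i=1}^q(n-c_i)=n+f-2+2g.
\end{equation}

\subsection{The Hurwitz Action}
The generator $\sigma_i$ of the braid group replaces the letters $t,s$ in positions $i,i+1$ of a word by $s,s^{-1}ts$. We write $\sim$ for the resulting equivalence. It preserves the product and the generated group. Any subword can be moved unchanged to either end of a word, while the other letters get conjugated. We also use the following standard fact, where $u^g$ is the letterwise conjugate of $u$. If $u$ has product $e$, then
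\begin{equation}\label{eq:central}
u\sim u^g\ \text{ for }g\in\langle u\rangle,\qquad uv\sim u^gv\ \text{ for }g\in\langle v\rangle.
\end{equation}

\subsection{The Spin Cover}
Let $\epsilon_1,\ldots,\epsilon_N$ be anticommuting generators of a Clifford algebra, with $\epsilon_i^2=1$. The elements $\tau_{ij}=(\epsilon_i-\epsilon_j)/\sqrt2$ generate a double cover of $\Sym_N$ with kernel $\{\pm1\}$, in which $\tau_{ij}$ lifts $(i\,j)$. The unique lift of order $3$ of $t=(i\,j\,k)$ is $\hat t=\tau_{ij}\tau_{jk}$. These lifts are permuted by conjugation, so the lifted product $\hat t_1\cdots\hat t_r$ of a word $t_1\cdots t_r$ is a Hurwitz invariant.

We need a theorem of Serre \cite{Ser}, reproved in \cite{Fri}: for a transitive tuple of genus $0$ of permutations of odd order with product $e$, the product of the lifts of odd order depends only on the cycle types.

\section{Admissible Permutations}\label{sec:admissible}

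For $x\in\Sym_N$ let $L(x)$ be $N$ minus the number of regular cycles of $x$.

\begin{lemma}\label{lem:types}
If $y_1\cdots y_q=x$, then $\sum_iL(y_i)\geq L(x)$. Equality holds if and only if every component of the constellation has genus $0$ and is of one of these types:
\begin{itemize}
\item[(a)] it contains just one cycle of $x$, which is regular, and all its white vertices are regular;
\item[(b)] it contains just one cycle of $x$, which is not regular, and exactly one of its white vertices is not regular;
\item[(c)] it contains just two cycles of $x$, neither of them regular, and all its white vertices are regular.
\end{itemize}
In type (b), the two non-regular cycles have congruent lengths modulo $d$.
\end{lemma}
\begin{proof}
Consider a component with $f$ cycles of $x$, of which $f_1$ are regular, and with $v$ non-regular white vertices. By \eqref{eq:euler} it contributes $f+f_1-2+2g+v$ to $\sum_iL(y_i)-L(x)$. This is negative only if $f=1$ and $f_1=g=v=0$, and it vanishes exactly in the three listed cases.

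If $f=1$ and $g=0$, then \eqref{eq:euler} says that $n-1$ is the sum of $\deg-1$ over the white vertices. This excludes the negative case and proves the last claim.
\end{proof}

The first claim of the next proposition is due to Herzog and Reid \cite{HR} for $d=2$, and it is in \cite{MNW} when all cycles are regular.

\begin{proposition}\label{prop:admissible}
Let $x$ be admissible. Then $\ell(x)=L(x)/d$. A factorization $y_1\cdots y_q=x$ satisfies $\sum_i\ell(y_i)=\ell(x)$ if and only if all $y_i$ are admissible and $\sum_iL(y_i)=L(x)$.
\end{proposition}
\begin{proof}
A generator has $L=d$, so Lemma~\ref{lem:types} gives $d\ell(y)\geq L(y)$ for every product $y$ of generators. A cycle of length $ds+1$ is a product of $s$ generators. Moreover,
\[
(a_1\ldots a_{dp})(b_1\ldots b_{dp'})=(a_1\ldots a_{dp}\,b_1)(a_{dp}\,b_1\ldots b_{dp'})
\]
is a product of $p+p'$ generators. This proves the first claim, and with it the ``if'' part of the second.

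Conversely, if $\sum_i\ell(y_i)=\ell(x)$, then $L(x)=\sum_id\ell(y_i)\geq\sum_iL(y_i)\geq L(x)$, so equality holds throughout. By Lemma~\ref{lem:types}, all non-regular cycles of $y_i$ are divisible. Since $d\ell(y_i)=L(y_i)$, the equality case of the lemma also applies to a reduced factorization of $y_i$. That factorization has no component of type (b), so the divisible cycles of $y_i$ come in pairs.
\end{proof}

\section{Enumerative Results}\label{sec:enum}

We count the components of each type. Throughout, $q\geq2$ is an integer. Let $T=T(X)$ count the plane trees that can hang from a black vertex by an edge of a given color, when all white vertices are regular and $X$ marks the black vertices of the tree. Let $U=U(X)$ count a black vertex together with $q-1$ such trees. Then
\[
T=\frac1{1-U^d},\qquad U=XT^{q-1}=X\phi(U),\qquad\text{where }\phi(u)=(1-u^d)^{-(q-1)}.
\]
Lagrange inversion gives $n[X^n]G(U)=[u^{n-1}]G'(u)\phi(u)^n$ for every Laurent series $G$. We put
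\[
\alpha_p(h)=[u^{dh}]\phi(u)^{dp}=\binom{\kappa p+h-1}{h},
\]
and note that $\alpha_p(p)=\kappa B(p)$.

\subsection{One Cycle}

\begin{lemma}\label{lem:one}
A cycle of length $ds+1$ carries $A(s)$ components of type (a). A cycle of length $dp$ carries $B(p)$ components of type (b) whose divisible white vertex has a prescribed color.
\end{lemma}
\begin{proof}
Components of type (a) are trees rooted at a black vertex, so their number is $[X^{ds+1}]XT^q$. Since $T=1+X^dT^{\kappa+1}$, this is $A(s)$ by Lagrange inversion.

For type (b), the trees weighted by the inverse order of their automorphism group are counted by $\sum_{j\geq1}U^{dj}/(dj)$. Marking one of the $dp$ special corners gives
\[
dp\,[X^{dp}]\sum_{j\geq1}\frac{U^{dj}}{dj}=[u^{dp-1}]\frac{u^{d-1}}{1-u^d}\,\phi(u)^{dp}=B(p).\qedhere
\]
\end{proof}

\subsection{Two Cycles}
A component of type (c) consists of one circuit with trees attached to it. This kind of decomposition has been used for factorizations into single cycles \cite{BI,Irv}; see also \cite{GJ00}, and \cite{Kim} for two factors of prescribed cycle types. Let $c_{a,b}$ be the number of transitive factorizations of genus $0$ of a fixed permutation with two cycles, of lengths $a$ and $b$, into $q$ factors with only regular cycles. Write $V=U(Y)$, $T_X=T(X)$ and $T_Y=T(Y)$.

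\begin{proposition}\label{prop:series}
We have
\[
\sum_{a,b\geq1}c_{a,b}\frac{X^aY^b}{ab}=\log\frac{U-V}{X-Y}-(q-1)\log\Bigl(T_XT_Y\Bigl(1+\sum_{h=1}^{d-1}U^hV^{d-h}\Bigr)\Bigr).
\]
\end{proposition}
\begin{proof}
Let $X$ and $Y$ mark the special corners in the first and the second face. The left side counts the maps without marked corners, weighted by the inverse order of their automorphism group. A white vertex on the circuit, with its trees, contributes
\[
W=\sum_{i+j+1\equiv0\ (\mathrm{mod}\ d)}U^iV^j=\frac{T_X-T_Y}{U-V}.
\]
Consider a black vertex at which the circuit enters with color $i$ and leaves with color $j\neq i$. Orient the circuit so that the colors $i+1,\ldots,j-1$, taken modulo $q$, always lie in the first face. The special corner lies in the first face exactly when $i>j$. The vertex and its trees thus contribute
\[
P_{ij}=\begin{cases}
YT_X^{j-i-1}T_Y^{q-1-j+i}=(T_X/T_Y)^{j-i}\,V/T_X,&i<j,\\
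XT_X^{q-1+j-i}T_Y^{i-j-1}=(T_X/T_Y)^{j-i}\,U/T_Y,&i>j.
\end{cases}
\]
With $P_{ii}=0$, the desired series is $\sum_{h\geq1}\operatorname{tr}\bigl((WP)^h\bigr)/h=-\log\det(I-WP)$.

Conjugation by a diagonal matrix removes the factors $(T_X/T_Y)^{j-i}$. The resulting matrix has $1$ on the diagonal, $-\xi$ above it and $-\eta$ below it, where $\xi=WV/T_X$ and $\eta=WU/T_Y$. Its determinant is
\[
\frac{\eta(1+\xi)^q-\xi(1+\eta)^q}{\eta-\xi}.
\]
Put $\Delta=(UT_X-VT_Y)/(U-V)$. Then $1+\xi=\Delta/T_X$ and $1+\eta=\Delta/T_Y$, so the determinant equals
\[
\Delta^q\,\frac{U/T_X^{q-1}-V/T_Y^{q-1}}{UT_X-VT_Y}=\Delta^{q-1}\,\frac{X-Y}{U-V}.
\]
Finally, $T_X=1/(1-U^d)$ and $T_Y=1/(1-V^d)$ give $\Delta=T_XT_Y\bigl(1+\sum_{h=1}^{d-1}U^hV^{d-h}\bigr)$.
\end{proof}

\begin{lemma}\label{lem:two}
We have $c_{dp,dp'}=C(p,p')$.
\end{lemma}
\begin{proof}
Put $a=dp$ and $b=dp'$, and apply $ab[X^aY^b]$ to Proposition~\ref{prop:series}. The factor $T_XT_Y$ contributes nothing. By Lagrange inversion in each variable, the rest of the second logarithm contributes
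\[
(q-1)\sum_{i,j\geq1}\gamma_{ij}\,\alpha_p(p-i)\,\alpha_{p'}(p'-j),
\]
because $\gamma_{ij}=-d^2ij\,[u^{di}v^{dj}]\log\bigl(1+\sum_{h=1}^{d-1}u^hv^{d-h}\bigr)$. This is the double sum in $C(p,p')$.

We expand the first logarithm in powers of $Y$, as $\log(U/X)+\log(1-V/U)-\log(1-Y/X)$. Only the middle term contributes, and it gives
\[
-ab\sum_{j\geq1}\frac1j[X^a]U^{-j}\,[Y^b]V^j=\sum_{j\geq1}j\,[u^{a+j}]\phi^a\,[u^{b-j}]\phi^b=d\sum_{i=0}^{p'}i\,S_i,
\]
where $S_i=\alpha_p(p+i)\alpha_{p'}(p'-i)$. Let $G_i=(p+i)\bigl((\kappa+1)p'-i\bigr)S_i$, so that $G_{p'+1}=0$. Comparing consecutive binomial coefficients yields $G_{i+1}=\bigl((\kappa+1)p+i\bigr)(p'-i)S_i$. Hence $G_i-G_{i+1}=\kappa(p+p')\,iS_i$, and the sum telescopes:
\[
d\sum_{i=0}^{p'}iS_i=\frac{dG_0}{\kappa(p+p')}=\frac{d\kappa(\kappa+1)pp'}{p+p'}B(p)B(p').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
By Lemma~\ref{lem:types} and Proposition~\ref{prop:admissible}, $\ZetaPol(q)$ counts the constellations with components of types (a), (b) and (c) in which each color has an even number of divisible white vertices. Each regular cycle of $x$ carries a component of type (a). The components of type (c) define a partial matching $M$ of the divisible cycles. Each of the remaining $2k-2|M|$ cycles carries a component of type (b), and we must choose the color of its divisible white vertex. There are $E_{2k-2|M|}$ ways to make these choices so that each color is used an even number of times. Lemmas~\ref{lem:one} and~\ref{lem:two} now give the formula for all integers $q\geq2$, and hence as an identity of polynomials.
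\end{proof}

For $k=1$ and no regular cycles, the formula is $C(p,p')+qB(p)B(p')$. Setting $q=2$ and $q=-1$ gives the numbers left open in \cite[Section~5.4]{MN}.

\begin{corollary}
Let $d=2$, and let $x$ consist of two cycles of lengths $2p$ and $2p'$. The cardinality of $[e,x]$ is
\[
\Bigl(\frac{12pp'}{p+p'}+2\Bigr)\binom{3p-1}{p-1}\binom{3p'-1}{p'-1}+2\sum_{i=1}^{\min(p,p')}i\binom{3p-i-1}{p-i}\binom{3p'-i-1}{p'-i},
\]
and its M\"obius number is $(-1)^{p+p'}$ times
\[
\Bigl(\frac{24pp'}{p+p'}-1\Bigr)\binom{4p-1}{p-1}\binom{4p'-1}{p'-1}-4\sum_{i=1}^{\min(p,p')}i\binom{4p}{p-i}\binom{4p'}{p'-i}.
\]
\end{corollary}

\begin{example}
For $(p,p')=(2,1),(2,2),(3,3)$ we obtain the cardinalities $58$, $386$, $16712$ and the M\"obius numbers $-73$, $863$, $87287$. For $x=(1\,2)(3\,4)(5\,6)(7\,8)$, Theorem~\ref{thm:zeta} gives $\ZetaPol(2)=3\cdot8^2+6\cdot2\cdot8+8=296$. All these values agree with those reported in \cite{MN}.
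\end{example}

\section{Hurwitz Action}\label{sec:hurwitz}

In this section all letters are $3$-cycles, and $\bar t=t^{-1}$. We say that a letter \defn{contains} the points that it moves, and that a word \defn{avoids} $z$ if none of its letters contains $z$. A word is \defn{connected on $K$} if its letters are supported in $K$ and generate a transitive group on $K$. It is well known that this group is then $\Alt_K$. A word is \defn{simple} if no equivalent word has two equal letters.

We use two operations, which reverse the coalescing operations of Fried \cite{Fri}. \defn{Doubling} replaces a letter $t$ by $\bar t\bar t$. \defn{Subdividing} $t=(a\,b\,c)$ at a point $z\notin\{a,b,c\}$ replaces it by
\[
D_z(t)=(z\,a\,b)(z\,b\,c).
\]
The move $\sigma_1$ rotates the roles of $a,b,c$ in this word, so $D_z(t)$ is well defined up to equivalence. Both operations preserve the product. Doubling preserves the lifted product. Subdividing negates it, because $\tau_{ab}\tau_{bz}\tau_{zb}\tau_{bc}=-\tau_{ab}\tau_{bc}$.

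Repeated application of $\sigma_1$ to $(1\,2\,3)(3\,4\,5)$ shows that
\begin{equation}\label{eq:five}
(1\,2\,3)(3\,4\,5)\sim(i,i+1,i+2)(i+2,i+3,i+4)\qquad\text{for all }i\text{ modulo }5.
\end{equation}
We need two further relations, whose verification we postpone to the end of the section.

\begin{lemma}\label{lem:relations}
\begin{itemize}
\item[(i)] We have $\bar t\bar ts\sim t\bar s\bar s$ if $t$ and $s$ share exactly one point, or if they are conjugate in the alternating group of a $4$-element set and distinct.
\item[(ii)] For $t=(1\,2\,3)$ and $s=(3\,4\,5)$ we have $D_4(t)s\sim D_5(t)s$.
\end{itemize}
\end{lemma}

\subsection{The Values of the Invariant}

\begin{lemma}\label{lem:exist}
Let $|K|=n\geq4$, $x\in\Alt_K$ and $g=r-\frac12(n+\cyc(x)-2)$. Consider the words of length $r$ with product $x$ that are connected on $K$. There are none if $g<0$. They have exactly one lifted product if $g=0$ and all cycles of $x$ have odd length. Otherwise both lifts of $x$ occur.
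\end{lemma}
\begin{proof}
By \eqref{eq:euler}, $g$ is the genus of such a word, so $g\geq0$ is necessary. To construct a word with $g=0$, start from a reduced word for $x$, or from $t\bar t$ if $x=e$. All its components have genus $0$ by Lemma~\ref{lem:types}. Subdividing a letter at a point of another component merges the two components into one of genus $0$, and we repeat this until the word is connected. Further doublings and subdivisions give both lifts for every $g\geq1$.

If $g=0$ and all cycles are odd, we apply Serre's theorem to the word followed by $x^{-1}$. If $x$ has a cycle $\zeta$ of even length, then $x=\zeta y$ with $\zeta$ and $y$ odd permutations of disjoint supports. Their lifts anticommute. Conjugating a word by $\zeta$ therefore preserves its product and negates its lifted product.
\end{proof}

\subsection{Isolating a Point}
As in the classical argument for transpositions, we try to confine a given point to as few letters as possible.

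\begin{lemma}\label{lem:isolate}
Suppose that the product of $w$ moves $z$. Let $m$ be the least number of letters containing $z$ in a word equivalent to $w$. Then $w\sim uv$, where $v$ avoids $z$, and $u$ consists of $m$ letters with the same support. If $w$ is simple, then $m=1$.
\end{lemma}
\begin{proof}
Take a word that attains $m$, and move the letters avoiding $z$ to the right. This gives $uv$ with $m$ letters in $u$. Let $t=(z\,i\,j)$ and $s=(z\,k\,l)$ be consecutive letters of $u$. By minimality both $s^{-1}ts$ and $tst^{-1}$ contain $z$, that is, $k\in\{i,j\}$ and $j\in\{k,l\}$. Hence
\begin{equation}\label{eq:adjacent}
t=s\qquad\text{or}\qquad j=k.
\end{equation}

Suppose that $t$ and $s$ have different supports. Then the word $ts$ is $D_z(i\,j\,l)$, whose product fixes $z$. So $u$ has a further letter $t'$ next to this pair. Hurwitz moves on the pair preserve $m$, and they can place each of $(z\,i\,j)$, $(z\,j\,l)$, $(z\,l\,i)$ next to $t'$. But each of the two alternatives in \eqref{eq:adjacent} holds for at most one of these three letters, a contradiction.

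If $w$ is simple, then $u$ has the form $t$ or $t\bar t$. The second is impossible, since $z$ is moved.
\end{proof}

\begin{proposition}\label{prop:small}
Let $|K|\in\{3,4\}$. A word connected on $K$ is determined up to equivalence by its lifted product and its number of letters in each class of $\Alt_K$. If it has three letters in one class, then it is not simple, except possibly when $|K|=4$, the length is $3$ and the product is $e$.
\end{proposition}
\begin{proof}
For $|K|=3$ all letters commute and the claims are clear. Let $|K|=4$, and suppose first that the product $x$ of the word $w$ is not $e$. Write $K=\{z,a,b,c\}$ with $x(z)=a$, and take $uv$ as in Lemma~\ref{lem:isolate}. The product $t$ of $u$ is $(z\,a\,b)$ or $(z\,a\,c)$, and $v$ is a nonempty word in $s=(a\,b\,c)$ and $\bar s$.

No nonempty subword of $u$ has product $e$. Indeed, the remaining letters would generate $\Alt_K$, so by \eqref{eq:central} we could conjugate that subword until it avoids $z$. Thus $u=t$ or $u=\bar t\bar t$. In the second case $v$ has no letter conjugate to $t$, by Lemma~\ref{lem:relations}(i) and minimality.

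The lifted product lies in $\hat t\langle\hat s\rangle$. The two candidates for $t$ give different cosets, since $(z\,b\,a)(z\,a\,c)=D_z(\bar s)$ has lifted product $-\hat s^{-1}\notin\langle\hat s\rangle$. So the lifted product determines $t$. The class counts then determine $u$, since $u=t$ exactly when some letter is conjugate to $t$, and they determine $v$ up to order. If three letters lie in one class, then $u$ or $v$ has two equal letters.

Now let $x=e$. Moving any letter to the front leaves behind a connected word whose product is not $e$. Given two words with the same invariants, we bring letters of the same class to the front, make them equal using \eqref{eq:central}, and apply the first case to the rest. If $w$ has length at least $4$ and three letters in one class, we bring a fourth letter to the front and again apply the first case.
\end{proof}

\subsection{Words on at Least Five Points}

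\begin{lemma}\label{lem:separate}
Let $w$ be connected on $K$, and let $A\subset K$ with $1\leq|A|\leq3$ and $|K\setminus A|\geq2$. Some word equivalent to $w$ has a letter with exactly one point in $A$.
\end{lemma}
\begin{proof}
Assume that $w$ itself has no such letter. By connectedness there is a letter $t$ with two points in $A$ and a point $y\notin A$. There is also a letter $s$ that meets both $A\cup\{y\}$ and its complement. Make $t$ and $s$ adjacent.

If they share two points, these lie in $A$, and one Hurwitz move produces a letter with exactly one point in $A$. Otherwise they share exactly one point, and their product is a $5$-cycle with two or three points in $A$. By \eqref{eq:five}, each of its five triples of consecutive points occurs as a letter. The number of points of $A$ in a triple changes by at most $1$ from one triple to the next, and its average lies strictly between $1$ and $2$. So it takes the value $1$.
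\end{proof}

\begin{lemma}\label{lem:double}
Let $w$ be connected on $K$, with $|K|\geq5$. All words obtained by doubling one letter in a word equivalent to $w$ are equivalent.
\end{lemma}
\begin{proof}
Fix the class of one such word. In each word equivalent to $w$, color a letter red if doubling it leads to this class, and blue otherwise. A doubled letter can be moved as a block, so letters keep their color when they are moved or conjugated by the Hurwitz action. By Lemma~\ref{lem:relations}(i), letters that share exactly one point have the same color. Suppose that both colors occur, and move the red letters to the left.

Let $K'$ be a component of the red subword with $|K'|\geq4$. By Lemma~\ref{lem:separate}, a blue letter that meets $K'$ misses at most one point of $K'$. This forces $|K'|=4$, with the letter supported in $K'$. Connectedness gives $K'=K$. Some blue letter then meets $K'$, so $|K|=4$, a contradiction. Hence two red letters have equal or disjoint supports. By symmetry the same holds for blue letters.

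By connectedness there are letters $t$ and $s$ whose supports meet and are distinct. They have different colors, so they share two points and cover a set $S$ of four points. Some third letter meets both $S$ and its complement. It is disjoint from whichever of $t,s$ has its color, so it shares exactly one point with the other. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $w$ be connected on $K$, with $|K|\geq5$ and product $x$, and let $a=x(z)\neq z$.
\begin{itemize}
\item[(i)] We have $w\sim(z\,a\,b)v$ for some point $b$ and some word $v$ avoiding $z$.
\item[(ii)] Suppose that $a'=x(a)\neq z$, and put $t=(z\,a\,a')$. There is a word $v$, connected on $K\setminus\{z,a\}$, such that either $w\sim tv$, or $|K|=5$ and $w\sim D_b(t)v$ for some $b$.
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on the length. If $w$ is not simple, it is equivalent to a doubling of a shorter connected word with the same product. We bring that word to the required form, and by Lemma~\ref{lem:double} we may double a letter of $v$. So let $w$ be simple. Then (i) is Lemma~\ref{lem:isolate}.

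We claim that the point $b$ can be changed in any word $(z\,a\,b)v$ that is connected on at least five points and in which $v$ avoids $z$. First, $v$ is equivalent to a word whose first letter contains exactly one of $a$ and $b$. This is clear if $a$ and $b$ lie in different components of $v$, and it follows from Lemma~\ref{lem:separate} otherwise. The claim now follows from this instance of \eqref{eq:five}, read in one of the two directions:
\begin{equation}\label{eq:slide}
(z\,a\,b)(b\,c\,b^*)\sim(z\,a\,b^*)(a\,b\,c).
\end{equation}

For (ii), we may thus assume that $b\neq a'$ in (i). The product of $v$ then sends $a$ to $a'$. Since $v$ is simple, $v\sim(a\,a'\,c)v'$ with $v'$ avoiding $z$ and $a$. If $c=b$, then $v$ is connected on $K\setminus\{z\}$. So if $|K|\geq6$, the claim applied to $v$ lets us assume that $c\neq b$.

If $c\neq b$, then $(z\,a\,b)(a\,a'\,c)\sim t\,(a'\,c\,b)$ by \eqref{eq:five}. If $c=b$, then the word $(z\,a\,b)(a\,a'\,b)$ is $D_b(t)$. In both cases the remaining letters avoid $z$ and $a$. They form a connected word on $K\setminus\{z,a\}$, because $w$ is connected and, in the second case, this set has three points.
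\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hurwitz}]
Letters in different components commute. So the stated conditions are necessary, and it suffices to treat connected words. Components with at most four points are covered by Proposition~\ref{prop:small}, and the orbit count will follow from Lemma~\ref{lem:exist}.

Let $|K|=n\geq5$. Let $F$ be the set of words of length $r$ that are connected on $K$ and have a given lifted product, lying over $x$. We show by induction on $r$, for all $n\geq5$ at once, that the words in $F$ are equivalent. We begin with two observations.

First, all non-simple words in $F$ are equivalent. They arise by doubling from connected words of length $r-1$ with the same lifted product, so this follows from the induction hypothesis and Lemma~\ref{lem:double}.

Second, we have the following statement.
\begin{itemize}
\item[$(*)$] Let $uv_1,uv_2\in F$, where $u$ is nonempty and $v_1,v_2$ are connected on the same set $K'$. Then $uv_1\sim uv_2$, except possibly when $|K'|=4$ and the $v_i$ have length $3$ and product $e$.
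\end{itemize}
For $|K'|\geq5$ this is the induction hypothesis. For $|K'|\leq4$ it is Proposition~\ref{prop:small}, provided that $v_1$ and $v_2$ have the same class counts. The quotient $\Alt_{K'}\to\mathbb Z/3$ shows that the length and the product determine these counts modulo $3$. So if the counts differ, each $v_i$ has three letters in one class. Neither word is then simple, and the first observation applies.

\smallskip
\emph{Case 1: $x=e$.} By \eqref{eq:central} we may assume that two given words of $F$ have the same first letter. The remaining letters are connected on $K$, and $(*)$ applies.

\smallskip
\emph{Case 2: $x$ has a cycle of length at least $3$.} Choose $z$ in this cycle, apply Lemma~\ref{lem:normal}(ii), and put $K'=K\setminus\{z,a\}$. For $n\geq7$ we conclude by $(*)$.

For $n=5$, let $s$ be a $3$-cycle on $K'$. The forms $tv$ and $D_b(t)v$ have their lifted products in the disjoint sets $\hat t\langle\hat s\rangle$ and $-\hat t\langle\hat s\rangle$, so only one form occurs in $F$. In the second form the choice of $b$ is immaterial by Lemma~\ref{lem:relations}(ii). We conclude by $(*)$.

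For $n=6$ we conclude by $(*)$, unless $r=4$ and $v$ has product $e$. In that case let $s$ be a $3$-cycle in $K'$ containing $a'$, and let $y$ be the fourth point of $K'$. The word $v$ has genus $0$, so its lifted product is forced by Lemma~\ref{lem:exist}, and its three letters lie in one class. By Proposition~\ref{prop:small}, $v$ is equivalent to $D_y(s)\bar s$ or to $D_y(\bar s)s$. The induction hypothesis gives $tD_y(s^{\pm1})\sim D_y(t)s^{\pm1}$, and therefore
\[
tD_y(s)\bar s\sim D_y(t)s\bar s\sim D_y(t)\bar ss\sim tD_y(\bar s)s.
\]

\smallskip
\emph{Case 3: $x$ is an involution.} Let $(z\,a)$ be a cycle of $x$. For $b\in K\setminus\{z,a\}$, let $F_b$ be the set of words $(z\,a\,b)v\in F$ in which $v$ avoids $z$. The product of $v$ sends $a$ to $b$, so $v$ is connected on $K\setminus\{z\}$. By $(*)$, each $F_b$ lies within one class. By Lemma~\ref{lem:normal}(i), it remains to connect the nonempty sets $F_b$ to one another. We may assume that $F$ is nonempty.

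Suppose that $b$ and $b^*$ lie in different cycles of $x$, and that $x$ has a cycle $(c\,c')$ containing none of $z,b,b^*$. The permutation $(z\,a\,b\,c\,b^*)^{-1}x$ fixes $z$ and has $\cyc(x)-3$ cycles on $K\setminus\{z\}$. By Lemma~\ref{lem:exist} it is the product of a word $v'$ of length $r-2$ that is connected on $K\setminus\{z\}$. The word $(z\,a\,b)(b\,c\,b^*)v'$ and its conjugate by $(c\,c')$ have opposite lifted products, so one of them lies in $F_b$. By \eqref{eq:slide}, it is equivalent to a word in $F_{b^*}$. This finishes the proof when $x$ has at least four $2$-cycles.

Otherwise $x=(z\,a)(c\,c')$, and $x$ has a fixed point $y$. The previous paragraph connects the sets $F_b$ for all fixed points $b$. Suppose that $F_c$ is nonempty. In its words, $v$ has product $(a\,c\,c')$. Start from the word $(c\,c'\,y)(y\,c'\,a)$, which has this product. Subdividing the last letter at the unused points of $K\setminus\{z\}$ gives a connected word of genus $0$. Further doublings and subdivisions of the last letter give every greater length with both lifted products. By Lemma~\ref{lem:exist} these are all the possibilities, so $F_c$ contains a word that begins with $(z\,a\,c)(c\,c'\,y)$. By \eqref{eq:slide}, it is equivalent to a word in $F_y$. The same argument applies to $F_{c'}$.
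\end{proof}

It remains to check the two relations.

\begin{proof}[Proof of Lemma~\ref{lem:relations}]
For the first part of (i), take $t=(1\,2\,3)$ and $s=(3\,4\,5)$. Applying in turn \eqref{eq:five}, $\sigma_1^2$, $\sigma_2^2$ and \eqref{eq:five}, we obtain
\begin{align*}
(1\,3\,2)(1\,3\,2)(3\,4\,5)&\sim(1\,3\,2)(1\,3\,4)(2\,4\,5)\sim(1\,2\,4)(2\,4\,3)(2\,4\,5)\\
&\sim(1\,2\,4)(2\,3\,5)(3\,5\,4)\sim(1\,2\,3)(3\,5\,4)(3\,5\,4).
\end{align*}
For the second part, take $t=(1\,3\,2)$ and $s=(2\,3\,4)$. Applying in turn $\sigma_2^2$, $\sigma_1$, $\sigma_2^{-1}$ and $\sigma_1$, we obtain
\begin{align*}
(1\,2\,3)(1\,2\,3)(2\,3\,4)&\sim(1\,2\,3)(1\,4\,2)(1\,4\,3)\sim(1\,4\,2)(2\,4\,3)(1\,4\,3)\\
&\sim(1\,4\,2)(1\,3\,2)(2\,4\,3)\sim(1\,3\,2)(2\,4\,3)(2\,4\,3).
\end{align*}
For (ii), we apply $\sigma_2^2$, then \eqref{eq:five}, and then rotate $D_5(3\,4\,2)$:
\begin{align*}
(4\,1\,2)(4\,2\,3)(3\,4\,5)&\sim(4\,1\,2)(2\,5\,3)(5\,4\,2)\sim(5\,1\,2)(5\,3\,4)(5\,4\,2)\\
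&\sim(5\,1\,2)(5\,2\,3)(3\,4\,5).\qedhere
\end{align*}
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Hurwitz Orbits for Longer Cycles}
We return to $(d+1)$-cycles with arbitrary $d\geq2$. The essential case is that of two divisible cycles.

\begin{proposition}\label{prop:pair}
Let $x$ consist of two cycles of lengths $dp$ and $dp'$. Its reduced factorizations form $d\lceil d/2\rceil$ Hurwitz orbits if $p=p'=1$, and $d$ orbits otherwise.
\end{proposition}

The $d$ orbits will come from a choice of direction at the poles of a rational function. A similar effect occurs in Boissy's classification of the components of spaces of differentials with marked separatrices \cite{Boi}.

\begin{proof}
Suppose first that $p=p'=1$. Write $x=(a_1\ldots a_d)(b_1\ldots b_d)$, with indices modulo $d$. If $x=t_1t_2$, then $t_2$ has $d-1$ fixed points, so $t_1$ agrees with $x$ at $d-1$ of the $d+1$ points that it moves. At the other two it must pass from one cycle of $x$ to the other. Hence
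\[
t_1=(a_\alpha\ldots a_{\alpha+i-1}\,b_\beta\ldots b_{\beta+d-i})
\]
for a unique triple $(i,\alpha,\beta)\in\{1,\ldots,d\}\times(\mathbb Z/d)^2$. Conversely, for every such triple, $t_1^{-1}x$ is the cycle belonging to $(d+1-i,\alpha+i-1,\beta-i)$. This describes the action of $\sigma_1$, and $\sigma_1^2$ acts as $(i,\alpha,\beta)\mapsto(i,\alpha-1,\beta-1)$. The orbits thus have size $2d$ if $2i\neq d+1$. If $2i=d+1$, then $\sigma_1$ is a translation of order $d$. So each of the $\lceil d/2\rceil$ sets $\{i,d+1-i\}$ accounts for $d$ orbits.

Now let $p'\geq2$, and put $a=dp$, $b=dp'$ and $r=p+p'$. By Lemma~\ref{lem:types}, the reduced factorizations are transitive of genus $0$. We apply Riemann's existence theorem; see \cite[Chapters~1 and~5]{LZ}. Consider the rational functions $f$ with two distinguished poles of orders $a$ and $b$, and with $r$ further critical points of multiplicity $d$ whose critical values are distinct. At each pole, mark one preimage of a far part of the positive real axis. The marks label the fiber over a large real number in such a way that the monodromy at infinity is $x$. Up to isomorphism, these marked functions form a covering $\mathcal H$ of the space of $r$-element subsets of $\mathbb C$. Its fiber is the set of reduced factorizations, and its monodromy is the Hurwitz action. We must therefore count the connected components of $\mathcal H$.

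There is a unique coordinate $z$ in which the poles are $0$ and $\infty$, $f$ has leading term $z^{-a}$ at $0$, and the marked ray at $0$ has the positive real direction. There is then a unique $v\neq0$ such that $f$ has leading term $(vz)^b$ at $\infty$ and the marked ray there has the direction $vz>0$. We get
\[
f'=-az^{-a-1}Q^d,\qquad Q=1+q_1z+\cdots+q_rz^r,\qquad q_r=\eta v^{p'},
\]
where $\eta$ is one of the $d$ solutions of $\eta^d=-b/a$. The only condition for a primitive $f$ to exist is the vanishing of $R=[z^a]Q^d$. For fixed $\eta$, regard $R$ as a polynomial in the $r$ variables $q_1,\ldots,q_{r-1},v$. Then $\mathcal H$ is a disjoint union of $d$ spaces $\mathcal H_\eta\times\mathbb C$, where $\mathbb C$ records the constant term of $f$, and $\mathcal H_\eta$ is Zariski open in the hypersurface $R=0$. Multiplying $v$ by $b$-th roots of unity permutes these spaces transitively, so all of them are nonempty. It suffices to prove that $R$ is irreducible.

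The polynomial $R$ contains the monomial $q_p^d$. It is homogeneous if $q_i$ has weight $i$ and $v$ has weight $r/p'$. If it were a product of two nonconstant polynomials, both would vanish at the origin. Their common zero set would have dimension at least $r-2$, and all partial derivatives of $R$ would vanish on it.

Consider a point where these derivatives vanish. Let $j=\deg Q$ and $Q^{d-1}=\sum_hP_hz^h$. We have $\partial R/\partial q_i=dP_{a-i}$ for $i<r$, and $\partial R/\partial v=d\eta p'v^{p'-1}P_{a-r}$. Since $v\neq0$ when $j=r$, we get $P_{a-1}=\cdots=P_{a-j}=0$. The identity $Q\cdot(Q^{d-1})'=(d-1)Q'Q^{d-1}$ gives the recurrence
\[
hP_h=\sum_{i=1}^j(di-h)\,q_iP_{h-i}.
\]
So $P_h=0$ for all $h\geq a-j$. Hence $j(d-1)<a-j$, that is, $j<p$. The points in question thus lie in a linear space of dimension $p-1\leq r-3$, and $R$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:longer}]
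By Lemma~\ref{lem:types} and Proposition~\ref{prop:admissible}, the components of a reduced factorization are the regular cycles of $x$ and the pairs of a perfect matching $M$ of its divisible cycles. Every $M$ occurs, and $M$ is a Hurwitz invariant. The orbits with given $M$ correspond to choices of one orbit on each component. The reduced factorizations of a regular cycle form a single orbit; see \cite{MNW} or \cite[Theorem~5.4.11]{LZ}. Proposition~\ref{prop:pair} gives the factor for each pair.
\end{proof}

\subsection{Open Problems}
For $3$-cycles, Theorems~\ref{thm:zeta} and~\ref{thm:hurwitz} carry no hypothesis. For $d\geq3$ our results are partial in two ways.

First, we do not treat all permutations. The equality $d\ell(x)=L(x)$, on which our description of the intervals rests, can fail when $x$ is not admissible. A transposition is an example for $d=3$.

Second, we do not classify non-reduced factorizations. The count in Theorem~\ref{thm:hurwitz} does not carry over: by Proposition~\ref{prop:pair}, transitive factorizations of the same length and product can form $d>2$ orbits in arbitrarily large degree. It would be interesting to know a complete set of invariants when $N$ is large compared with $d$.

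\end{document}
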